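\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\renewcommand{\j}{\mathrm{j}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Aug}{\mathcal{A}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\UE}{\mathrm{UE}}
\newcommand{\SU}{\mathrm{SUE}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{$R$-Dimensional NC Standard and NC Unitary ESPRIT: Their Exact Relation and the Sharp Range of Their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$R$-D NC Standard ESPRIT and $R$-D NC Unitary ESPRIT estimate the parameters of strictly non-circular (NC) sources. For a fixed array, their errors are known to agree to first order in the noise. In this paper, we derive an identity that relates the two algorithms for every noise realization. We use it to obtain a necessary and sufficient condition for their mean square equivalence when the number of sensors $M$, the sample size $N$, and the signal-to-noise ratio (SNR) all vary. On a uniform grid with $M_r$ points in the $r$-th mode, the condition is $N\,\mathrm{SNR}\gg MM_r$ together with $N\,\mathrm{SNR}^2\gg M_r$. The result holds for any fixed number of well-conditioned sources that avoid endfire and are not all at broadside. It allows general shift-invariant arrays and non-Gaussian white noise. For Gaussian noise, we also provide mean squared error (MSE) expressions with uniform remainder bounds, which trace the loss of equivalence to a bias of NC Unitary ESPRIT. Moreover, we propose a real-valued algorithm that removes this bias and attains the first-order MSE down to an effective SNR that is $M$ times lower. Finally, a study of a single source shows that the assumptions on endfire and on white noise cannot be dropped.
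\end{abstract}

\section{Introduction}
\IEEEPARstart{R}{adar}, sonar, and channel sounding systems often have to extract multidimensional ($R$-D) frequencies from array data. Standard ESPRIT \cite{roy} and Unitary ESPRIT \cite{hn95,hn98} do so in closed form. Their accuracy is usually assessed for a fixed array, by large-sample theory \cite{rao} or by a first-order expansion in the noise \cite{li93,rhd}. Second-order expansions for Standard ESPRIT appear in \cite{lilu,srh17}. Non-asymptotic bounds for Standard ESPRIT are given in \cite{yang} and, most recently, in \cite{huang}. They are of the order of the subspace error, which is too coarse to separate the two algorithms. When $M$ and $N$ grow proportionally and the subspace error does not vanish, Standard ESPRIT is in general inconsistent \cite{wang}.

For strictly non-circular (NC) sources, the data can be augmented by its conjugate \cite{zoubir,hr04}. Steinwandt, Roemer, Haardt, and Del Galdo \cite{srhd} developed the resulting $R$-D NC Standard ESPRIT (NC SE) and $R$-D NC Unitary ESPRIT (NC UE) algorithms. Their main result \cite[Theorems 3 and 4]{srhd} is that the two least squares (LS) estimators have the same first-order error, and hence the same performance at a high effective signal-to-noise ratio (SNR). This was extended to spatial smoothing in \cite{srhd17}. Neither result quantifies the remainder or says how high the effective SNR must be for a given array. We are not aware of later work that does.

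In this paper, we first replace the first-order statement by an exact identity (Theorem~\ref{t:exact}) and compute the leading term of the difference (Theorem~\ref{t:second}). Our main result, Theorem~\ref{t:main}, then locates the boundary of the equivalence. Let $\eps$ be the squared subspace error level defined in \eqref{eps}, which is essentially the inverse effective SNR, and let $h$ be the number of sensors outside one subarray. The algorithms are equivalent in mean square if and only if
\[
\eps M^2/h\to0 .
\]
No separation between the frequencies is assumed, and only moment conditions are placed on the independent noise samples.

As a second contribution, we derive mean squared error (MSE) expressions for Gaussian noise that hold on both sides of this boundary (Theorem~\ref{t:mse}). We also propose a steered version of NC UE that attains the first-order MSE under the weaker condition $\eps M/h\to0$ (Theorem~\ref{t:steer}). Finally, we treat a single source in closed form (Theorem~\ref{t:single}).

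Section~\ref{s:model} states the data model and Section~\ref{s:pre} the preprocessing. The algorithms and their exact relation are given in Section~\ref{s:alg}. Section~\ref{s:perf} contains the performance analysis, Section~\ref{s:single} the single source case, and Section~\ref{s:conc} the conclusion.

\textit{Notation:} We write $^\tp$, $^*$, $^\He$, and $^+$ for the transpose, conjugate, conjugate transpose, and pseudo inverse, and $\odot$ for the Hadamard product. The exchange matrix is $\bm\Pi$, the $i$-th unit vector is $\bm e_i$, and $\|\cdot\|$ is the Euclidean or spectral norm. For random $\bm x$, $\|\bm x\|_{L^k}=(\Ex\|\bm x\|^k)^{1/k}$. Unless stated otherwise, the constants in $\bO(\cdot)$, $\lesssim$, and $\asymp$ depend only on the number of sources $d$ and the constant $c$ of Section~\ref{s:model}. In particular, they do not depend on $M$, $N$, or the SNR.

\section{Data Model}\label{s:model}
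As in \cite{srhd}, $N$ snapshots of $d$ strictly non-circular sources are observed on an $R$-D grid of $M$ sensors,
\begin{equation}\label{model}
\bm X=\bm A\bm\Psi\bm S_0+\bm N\in\mathbb C^{M\times N}.
\end{equation}
The steering matrix $\bm A$ has unimodular entries, the diagonal unitary matrix $\bm\Psi$ holds the rotation phases, and $\bm S_0\in\mathbb R^{d\times N}$ is deterministic.

We fix a mode $r$ and omit its index. The matrices $\bm J_1,\bm J_2\in\mathbb R^{m\times M}$ select two subarrays, the second being the first moved by one grid step in this mode. Every sensor belongs to at least one of them. Thus,
\begin{equation}\label{shift}
\bm J_1\bm A\bm\Phi=\bm J_2\bm A,\qquad \bm\Phi=\diag\{\e^{\j\mu_i}\},
\end{equation}
where we order the frequencies as $\mu_1\le\dots\le\mu_d$. Let $\kappa=m/M\ge1/2$ and $h=M-m\ge1$. A uniform grid with $M_r$ points in the $r$-th mode and maximum overlap has $h=M/M_r$. We also define $\bm\Phi^{1/2}=\diag\{\e^{\j\mu_i/2}\}$, $\omega_i=\tan(\mu_i/2)$, $\bm\Omega=\diag\{\bm\omega\}$, and
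\begin{gather*}
\bm B=\bm A\bm\Psi/\sqrt M,\quad \bar{\bm B}=\bm J_1\bm B\bm\Phi^{1/2},\quad
\bm G_0=\re\{\bm B^\He\bm B\},\quad \bm G=\re\{\bar{\bm B}^\He\bar{\bm B}\},\\
\bm R_{\rm s}=\bm S_0\bm S_0^\tp/N,\qquad P_{\rm s}=\tr\bm R_{\rm s}/d .
\end{gather*}
For a small constant $c>0$, we use the following assumptions.
\begin{itemize}
\item[(A1)] $\bm G\succeq c\bm I$, and $|\mu_i|\le\pi-c$ for all $i$.
\item[(A2)] $\bm R_{\rm s}\succeq cP_{\rm s}\bm I$.
\item[(A3)] The entries of $\bm N$ are independent. Each has the form $\sigma(x+\j y)/\sqrt2$ with $\Ex x=\Ex y=\Ex xy=0$, $\Ex x^2=\Ex y^2=1$, and $\Ex|x+\j y|^8\le1/c$. The covariance matrix of $(x,y,x^2,xy,y^2)$ is at least $c\bm I$.
\end{itemize}
For a fixed scenario, (A1) and (A2) are the rank conditions that both algorithms need, together with the exclusion of endfire ($\mu_i=\pi$). Frequencies may coincide, since sources can be told apart by their rotation phases. The last condition in (A3) holds for any fixed noise law with a density. By Gaussian noise we mean i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries.

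With $\mathrm{SNR}=P_{\rm s}/\sigma^2$ and the effective SNR $\rho=N\,\mathrm{SNR}$, we set
\begin{equation}\label{eps}
\eps=\frac1\rho+\frac{N}{2M\rho^2}=\frac1\rho\Big(1+\frac{1}{2M\,\mathrm{SNR}}\Big).
\end{equation}
This is the familiar rate of the squared subspace error \cite{cai}. Whenever $M\,\mathrm{SNR}$ is bounded below, $\eps\to0$ is the same as $\rho\to\infty$.

\section{Preprocessing for $R$-D NC ESPRIT-Type Algorithms}\label{s:pre}
For a complex matrix $\bm Z$, define the augmentation
\[
\Aug\{\bm Z\}=\frac1{\sqrt2}\begin{bmatrix}\bm Z\\ \bm\Pi\bm Z^*\end{bmatrix}
=\bm Q\begin{bmatrix}\re\bm Z\\ \im\bm Z\end{bmatrix},\qquad
\bm Q=\frac1{\sqrt2}\begin{bmatrix}\bm I&\j\bm I\\ \bm\Pi&-\j\bm\Pi\end{bmatrix}.
\]
It satisfies $\Aug\{\bm Z\}^\He\Aug\{\bm Z'\}=\re\{\bm Z^\He\bm Z'\}$. We identify $\mathbb C^M$ with $\mathbb R^{2M}$ by stacking real and imaginary parts.

NC UE computes the $d$-dimensional dominant left singular subspace of $[\re\bm X;\im\bm X]$. Let the columns of $\bm Z\in\mathbb C^{M\times d}$ represent a real basis of it. As $\bm Q$ is unitary, $\Aug\{\bm Z\}$ spans the subspace that NC SE computes from $\Aug\{\bm X\}$. The augmented selection matrices of \cite{srhd} map this basis to
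\begin{equation}\label{U}
\bm U_1=\frac1{\sqrt2}\begin{bmatrix}\bm J_1\bm Z\\ \bm\Pi\bm J_2\bm Z^*\end{bmatrix},\qquad
\bm U_2=\frac1{\sqrt2}\begin{bmatrix}\bm J_2\bm Z\\ \bm\Pi\bm J_1\bm Z^*\end{bmatrix}=\bm\Pi\bm U_1^* .
\end{equation}
All estimates below are functions of the two $d\times d$ matrices
\begin{equation}\label{PC}
\begin{aligned}
\bm P&=\bm U_1^\He\bm U_1=\tfrac12\big(\bm Z^\He\bm J_1^\tp\bm J_1\bm Z+(\bm Z^\He\bm J_2^\tp\bm J_2\bm Z)^*\big),\\
\bm C&=\bm U_1^\He\bm U_2=\tfrac12\big(\bm Z^\He\bm J_1^\tp\bm J_2\bm Z+(\bm Z^\He\bm J_1^\tp\bm J_2\bm Z)^\tp\big),
\end{aligned}
\end{equation}
and they do not depend on the choice of the real basis. For the analysis we work in the steering basis, as is also done in \cite{huang}. When the estimated subspace is close to the true one, we choose
\begin{equation}\label{basis}
\bm Z=\bm B+\bm\Delta,\qquad \bm\Delta\in\mathcal T=\{\bm T\in\mathbb C^{M\times d}:\re\{\bm B^\He\bm T\}=\bm0\}.
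\end{equation}

\section{$R$-D NC ESPRIT-Type Algorithms}\label{s:alg}
\subsection{NC Standard ESPRIT and NC Unitary ESPRIT}
NC SE returns the phases $\hat\mu_i^\SE$ of the eigenvalues $\hat\lambda_i$ of
\[
\bm\Gamma^\SE=\bm U_1^+\bm U_2=\bm P^{-1}\bm C .
\]
The real-valued LS problem of NC UE has the matrices $\bm Q^\He(\bm U_1+\bm U_2)$ and $\j\bm Q^\He(\bm U_1-\bm U_2)$ \cite[Appendix C]{srhd}. Its solution is
\begin{equation}\label{ups}
\bm\Upsilon=\j(\bm U_1+\bm U_2)^+(\bm U_1-\bm U_2)=\re\{\bm P+\bm C\}^{-1}\im\{\bm C-\bm P\}.
\end{equation}
The estimates $\hat\mu_i^\UE$ are twice the arctangents of its eigenvalues, where real parts are taken if necessary. Equivalently, they are the phases of the eigenvalues of
\[
\bm\Gamma^\UE=(\bm I-\j\bm\Upsilon)^{-1}(\bm I+\j\bm\Upsilon).
\]
We sort both sets of estimates increasingly in $(-\pi,\pi]$. Where an estimate is undefined, any value in this interval may be used.

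\subsection{Exact Relation Between the Two Algorithms}
\begin{thm}\label{t:exact}
Let $\bm X$ be any data matrix for which $\bm P$ and $\bm I+\bm\Gamma^\SE$ are invertible, and let $\bm E=\bm U_2-\bm U_1\bm\Gamma^\SE$ be the LS residual. Then
\begin{equation}\label{exact}
\bm\Gamma^\UE=\bm\Gamma^\SE+\bm P^{-1}(\bm I+\bm\Gamma^\SE)^{-\He}\bm E^\He\bm E ,
\end{equation}
and
\begin{equation}\label{sum}
\sum_{i=1}^d\hat\mu_i^\UE=2\sum_{i=1}^d\arg(1+\hat\lambda_i)\pmod{2\pi}.
\end{equation}
\end{thm}
\begin{IEEEproof}
Put $\bm T=\bm U_1+\bm U_2=\bm U_1(\bm I+\bm\Gamma^\SE)+\bm E$. Since $\bm U_1^\He\bm E=\bm0$, we have $\bm T^\He\bm U_1=(\bm I+\bm\Gamma^\SE)^\He\bm P$ and $\bm T^\He\bm E=\bm E^\He\bm E$. The former matrix is invertible, so $\bm T$ has full column rank. From \eqref{ups}, $\bm I-\j\bm\Upsilon=2\bm T^+\bm U_1$ and $\bm I+\j\bm\Upsilon=2\bm T^+\bm U_2$. Hence,
\[
\bm\Gamma^\UE=(\bm T^\He\bm U_1)^{-1}\bm T^\He\bm U_2 ,
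\]
and inserting $\bm U_2=\bm U_1\bm\Gamma^\SE+\bm E$ gives \eqref{exact}. By \eqref{U}, $\bm T^\He\bm U_2=(\bm T^\He\bm U_1)^*$. As $\det\bm P>0$, taking determinants gives \eqref{sum}.
\end{IEEEproof}
The algebra behind \eqref{exact} is that of Ritz values and harmonic Ritz values \cite{morgan}. NC UE is the harmonic version of NC SE with the target $-1$.

\subsection{Proposed Steered NC Unitary ESPRIT Algorithm}
By \eqref{ups}, NC UE reports a source at broadside ($\mu=0$) when $\im\{\bm C-\bm P\}$ is singular. This test does not involve $\re\bm P$, which is where the noise energy accumulates. Steering the array to the frequency $\mu$ leaves $\bm P$ unchanged and multiplies $\bm C$ by $\e^{-\j\mu}$. We therefore propose to solve
\begin{equation}\label{steer}
\det\im\{\e^{-\j\mu}\bm C-\bm P\}=0 .
\end{equation}
The resulting algorithm (NC SUE) is listed in Table~\ref{tab}. It is real-valued, needs no estimate of the noise power, and adds $\bO(d^3)$ operations per mode to NC UE.

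\begin{table}[h]
\centering
\caption{Summary of the Steered NC Unitary ESPRIT Algorithm}\label{tab}
\begin{tabular}{|p{13cm}|}\hline
1) Run $R$-D NC UE, and form $\bm P$ and $\bm C$ in each mode.\\
2) Solve the real quadratic eigenvalue problem $\det\big[(1-\omega^2)\im\bm C-2\omega\re\bm C-(1+\omega^2)\im\bm P\big]=0$.\\
3) Replace $\hat\mu_i^\UE$ by the closest value $\hat\mu_i^\SU=2\arctan\omega$ among the real roots $\omega$. Keep $\hat\mu_i^\UE$ if there is none.\\ \hline
\end{tabular}
\end{table}

\section{Performance of $R$-D NC ESPRIT-Type Algorithms}\label{s:perf}
\subsection{Second-Order Difference for Arbitrary Noise}
For $\bm\Delta\in\mathcal T$, define
\begin{equation}\label{FLH}
\begin{gathered}
\bm F=\j\big(\bm J_1\bm\Delta\bm\Phi^{1/2}-\bm J_2\bm\Delta\bm\Phi^{-1/2}\big),\qquad
\bm L=\bm G^{-1}\re\{\bar{\bm B}^\He\bm F\},\\
\bm H=\re\{(\bm F-\bar{\bm B}\bm L)^\He(\bm F-\bar{\bm B}\bm L)\}=\re\{\bm F^\He\bm F\}-\bm L^\tp\bm G\bm L .
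\end{gathered}
\end{equation}
The real matrix $\bm L$ is linear in $\bm\Delta$, and $\bm H$ is quadratic and positive semidefinite.

\begin{thm}\label{t:second}
Assume (A1), and let $\nu=\|\bm\Delta\|$ be sufficiently small. In the basis \eqref{basis},
\begin{align}
\bm\Gamma^\SE-\bm\Phi&=\j\bm\Phi^{1/2}\bm L\bm\Phi^{1/2}+\bO(\nu^2),\label{first}\\
\bm\Gamma^\UE-\bm\Gamma^\SE&=\tfrac12\bm\Phi^{1/2}\bm G^{-1}(\bm I-\j\bm\Omega)\bm H\bm\Phi^{1/2}+\bO(\nu^3).\label{second}
\end{align}
If the frequencies are at least $c$ apart, then $\hat\mu_i^\SE-\mu_i=L_{ii}+\bO(\nu^2)$ and
\begin{equation}\label{diff}
\hat{\bm\mu}^\UE-\hat{\bm\mu}^\SE=-\tfrac12(\bm G^{-1}\odot\bm H)\,\bm\omega+\bO(\nu^3).
\end{equation}
In all cases, $\bm G^{-1}\odot\bm H\succeq d^{-1}\diag\{H_{ii}\}$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{a:second}.
\end{IEEEproof}
The absence of a linear term in \eqref{diff} is the equivalence theorem of \cite{srhd}. The quadratic term has a definite direction: its inner product with $\bm\omega$ is never positive. Thus, NC UE pulls the estimates toward broadside, and the contributions of different sources cannot cancel. This is the basis of the converse below.

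\subsection{Sharp Range of Equivalence}
\begin{thm}\label{t:main}
Fix $d$ and $c$. Consider any sequence of arrays, sources, sample sizes, and noise laws that satisfies (A1)--(A3), $\eps\to0$, and $\liminf\|\bm\mu\|>0$. Then
\begin{equation}\label{iff}
\frac{\Ex\|\hat{\bm\mu}^\UE-\hat{\bm\mu}^\SE\|^2}{\Ex\|\hat{\bm\mu}^\SE-\bm\mu\|^2}\to0
\qquad\text{if and only if}\qquad \frac{\eps M^2}{h}\to0 .
\end{equation}
In this case, both MSEs have the exact order $\eps h/M^2$, and their ratio tends to one. The sufficiency part does not require $\liminf\|\bm\mu\|>0$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{a:main}.
\end{IEEEproof}
For a uniform grid, \eqref{eps} turns the condition into
\[
\frac{N\,\mathrm{SNR}}{MM_r}\to\infty\qquad\text{and}\qquad\frac{N\,\mathrm{SNR}^2}{M_r}\to\infty .
\]
A uniform linear array (ULA) therefore needs $\rho\gg M^2$. For a fixed array, the condition reduces to $\eps\to0$, which covers both a high SNR and a large sample size.

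The theorem is stated for the eigenvalues in each mode. Appendix~\ref{a:main} shows that it also holds when the paired estimates are read off after a locally Lipschitz joint diagonalization.

\subsection{MSE Expressions}
Let $\MSE_i=\Ex(\hat\mu_i-\mu_i)^2$, and define
\begin{gather}
\bm K=\frac{\sigma^2}{N}\Big(\bm R_{\rm s}^{-1}+\frac{\sigma^2}{2M}\bm R_{\rm s}^{-1}\bm G_0^{-1}\bm R_{\rm s}^{-1}\Big),\label{K}\\
\bm g_i=-\j\big(\e^{-\j\mu_i/2}\bm J_1^\tp-\e^{\j\mu_i/2}\bm J_2^\tp\big)\bar{\bm B}\bm G^{-1}\bm e_i,\qquad
v_i=\frac{K_{ii}\|\bm g_i\|^2}{2M}.\label{v}
\end{gather}
The eigenvalues of $\bm K$ are of order $\eps$. With only the first term of \eqref{K}, $v_i$ is the first-order MSE of \cite{srhd}. The second term is of the kind known from large-sample theory \cite{rao}, and it is not negligible when $N\to\infty$ for a fixed array and SNR. We further define the biases
\begin{equation}\label{bias}
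\beta_i^\SE=-\kappa\sum_{l=1}^d[\bm G^{-1}]_{il}K_{il}\sin\frac{\mu_i-\mu_l}2,\qquad
\beta_i^\UE=-\kappa\sin\frac{\mu_i}2\sum_{l=1}^d\frac{[\bm G^{-1}]_{il}K_{il}}{\cos(\mu_l/2)} .
\end{equation}

\begin{thm}\label{t:mse}
Assume (A1), (A2), Gaussian noise, and frequencies that are at least $c$ apart. If $\eps$ is sufficiently small, then for every array, every $N$, and $\mathrm X\in\{\SE,\UE\}$,
\begin{equation}\label{mse}
\sqrt{\MSE_i^{\mathrm X}}=\sqrt{v_i+(\beta_i^{\mathrm X})^2}+\bO\big(\eps M^{-1/2}+\eps^{3/2}\big).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{a:mse}.
\end{IEEEproof}
At broadside, $\beta_i^\UE$ vanishes while $\beta_i^\SE$ need not. Elsewhere on a large grid, the comparison is reversed, and the boundary in \eqref{iff} is also the boundary for equal MSEs.

\begin{cor}\label{c:grid}
Consider a uniform grid with $M_r\to\infty$, fixed distinct frequencies in $(-\pi,\pi)$, (A2), Gaussian noise, and $\eps\to0$. If $\mu_i\ne0$, then
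\[
\MSE_i^\SE=(1+o(1))\frac{K_{ii}}{MM_r}+o(\eps^2),\qquad
\MSE_i^\UE=(1+o(1))\Big(\frac{K_{ii}}{MM_r}+K_{ii}^2\omega_i^2\Big).
\]
Hence, if $K_{ii}MM_r\to t\in[0,\infty]$, then $\MSE_i^\UE/\MSE_i^\SE\to1+t\tan^2(\mu_i/2)$.
\end{cor}
\begin{IEEEproof}
Summing geometric series in the $r$-th mode gives $\bm G=\kappa\bm I+\bO(1/M_r)$. Therefore, $\beta_i^\SE=o(\eps)$ and $\beta_i^\UE=-K_{ii}\omega_i+o(\eps)$. Up to an error of norm $\bO(1/M_r)$, the vector $\bm g_i$ has $2h$ nonzero entries of modulus $\sqrt M/m$. Thus, $v_i=(1+o(1))K_{ii}/(MM_r)$, and \eqref{mse} applies with a remainder $o(\eps)$.
\end{IEEEproof}

The steered algorithm has neither of the biases in \eqref{bias}.
\begin{thm}\label{t:steer}
In the setting of Theorem~\ref{t:mse}, assume also $|\sin(\mu_i-\mu_l)|\ge c$ for $i\ne l$. Then
\[
\sqrt{\MSE_i^\SU}=\sqrt{v_i}+\bO\big(\eps M^{-1/2}\big).
\]
Consequently, $\sum_i\MSE_i^\SU=(1+o(1))\sum_iv_i$ whenever $\eps M/h\to0$.
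\end{thm}
\begin{IEEEproof}
See Appendix~\ref{a:mse}.
\end{IEEEproof}

\section{Single Source Case}\label{s:single}
For $d=1$, we have $G=\kappa$, $K=\eps$, and $v=\eps h/m^2$, and the remainder of \eqref{mse} can be resolved.

\begin{thm}\label{t:single}
Let $d=1$.
\begin{itemize}
\item[(a)] For every data matrix as in Theorem~\ref{t:exact}, $|\hat\lambda|\le1$ and $\hat\mu^\UE=2\arg(1+\hat\lambda)$. In particular, $\hat\mu^\UE$ lies between $0$ and $\hat\mu^\SE$.
\item[(b)] For Gaussian noise, $|\mu|\le\pi-c$, and any sequence of scenarios with $\eps\to0$,
\[
\MSE^\SE=(1+o(1))\Big(\frac{\eps h}{m^2}+\frac{\eps^2}{2m}\Big),\qquad
\MSE^\UE=(1+o(1))\Big(\frac{\eps h}{m^2}+\frac{\eps^2}{2m}+\eps^2\tan^2\frac\mu2\Big).
\]
\item[(c)] For Gaussian noise and any array,
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\Ex\big|\e^{\j\hat\mu^\UE}-\e^{\j\mu}\big|^2\,\mathrm d\mu=2\eps+\bO(\eps^{3/2}).
\]
\end{itemize}
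\end{thm}
\begin{IEEEproof}
See Appendix~\ref{a:single}.
\end{IEEEproof}
For $N=1$, NC SE is the lag-one correlation estimator of \cite{lank}, whose two-term variance is classical. NC SUE coincides with NC SE for $d=1$ when $\nu$ is small. Therefore, (b) shows that the condition $\eps M/h\to0$ in Theorem~\ref{t:steer} cannot be relaxed.

As an example, take a ULA with $N=M\to\infty$, a fixed SNR, and $\mu\neq0$. The first-order formula of \cite{srhd} predicts $1/(M^3\,\mathrm{SNR})$ for both algorithms. The true asymptotic values are
\[
\MSE^\SE\sim\frac1{M^3}\Big(\frac1{\mathrm{SNR}}+\frac1{2\,\mathrm{SNR}^2}\Big),\qquad
\MSE^\UE\sim\frac{\tan^2(\mu/2)}{M^2\,\mathrm{SNR}^2}.
\]
So NC UE loses a factor of order $M$, although the effective SNR tends to infinity.

Two of the assumptions of Theorem~\ref{t:main} can now be seen to be needed even for a fixed array.

\textit{Endfire:} The error law of NC SE on the unit circle does not depend on $\mu$. By (b) and (c), the error of NC UE averaged over all $\mu$ is asymptotically $2m^2/h$ times that of NC SE. For a ULA, this factor is $2(M-1)^2$. Hence, the equivalence is not uniform up to $\mu=\pm\pi$.

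\textit{White noise:} Take $M=2$ sensors with independent circular Gaussian noise of unequal powers, and let $N\to\infty$ with $P_{\rm s}$ fixed. The real sample covariance matrix tends to a diagonal matrix plus a rank-one term. Its dominant eigenvector is the steering vector with the two sensors scaled by unequal factors $\alpha_1,\alpha_2>0$. Thus, $\hat\lambda\to2\alpha_1\alpha_2\e^{\j\mu}/(\alpha_1^2+\alpha_2^2)$. NC SE is consistent, whereas by (a) NC UE is inconsistent for every $0<|\mu|<\pi$.

\section{Conclusion}\label{s:conc}
We have related $R$-D NC Standard ESPRIT and $R$-D NC Unitary ESPRIT by an exact identity and shown that they are equivalent in mean square precisely when $\eps M^2/h\to0$. Beyond this range, they are separated by a pull of NC Unitary ESPRIT toward broadside. A real-valued steering step removes the bias. The bounds are uniform in the array size, the sample size, and the SNR. They depend on the conditioning of the sources, so they do not cover sequences in which the augmented steering matrix or the symbol covariance becomes singular. The explicit MSE expressions have been proved for Gaussian noise only.

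\appendices
\section{Proof of Theorem \ref{t:second}}\label{a:second}
Using \eqref{shift} and comparing the upper and lower blocks in \eqref{U}, we find
\begin{equation}\label{blocks}
\bm U_1=\Aug\{\bar{\bm B}\}\bm\Phi^{-1/2}+\bO(\nu),\qquad
\bm U_2-\bm U_1\bm\Phi=\j\Aug\{\bm F\}\bm\Phi^{1/2}.
\end{equation}
The noise-free values of $\bm P$ and $\bm C$ are therefore
\begin{equation}\label{P0}
\bm P_0=\bm\Phi^{1/2}\bm G\bm\Phi^{-1/2},\qquad \bm C_0=\bm P_0\bm\Phi=\bm\Phi^{1/2}\bm G\bm\Phi^{1/2},
\end{equation}
and $\bm U_1^+=\bm\Phi^{1/2}\bm G^{-1}\Aug\{\bar{\bm B}\}^\He+\bO(\nu)$. Now \eqref{first} follows from $\bm\Gamma^\SE-\bm\Phi=\bm U_1^+(\bm U_2-\bm U_1\bm\Phi)$. Likewise,
\[
\bm E=(\bm I-\bm U_1\bm U_1^+)(\bm U_2-\bm U_1\bm\Phi)=\j\Aug\{\bm F-\bar{\bm B}\bm L\}\bm\Phi^{1/2}+\bO(\nu^2),
\]
so $\bm E^\He\bm E=\bm\Phi^{-1/2}\bm H\bm\Phi^{1/2}+\bO(\nu^3)$. We insert this into \eqref{exact} and use
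\[
\bm\Phi^{-1/2}(\bm I+\bm\Phi)^{-\He}\bm\Phi^{-1/2}=(\bm I+\bm\Phi)^{-1}=\tfrac12(\bm I-\j\bm\Omega)
\]
to obtain \eqref{second}.

For separated frequencies, the gradient of the $i$-th eigenvalue is $\bm e_i\bm e_i^\tp+\bO(\nu)$ at every matrix within $\bO(\nu)$ of $\bm\Phi$. The phase changes are thus obtained from the $i$-th diagonal entries of \eqref{first} and \eqref{second} by multiplying with $\e^{-\j\mu_i}$ and taking imaginary parts. This yields $L_{ii}$ and $-\frac12[\bm G^{-1}\bm\Omega\bm H]_{ii}$, which is \eqref{diff}.

Finally, $\tr\bm G\le d$ gives $\bm G^{-1}-\bm I/d\succeq\bm0$. The last claim follows from the Schur product theorem. \qed

\section{Auxiliary Results}\label{a:aux}
The first lemma describes the subspace error.
\begin{lem}\label{l:sub}
Assume (A1)--(A3) and $\eps\le1$. There are a random number $q\ge0$ and a random matrix $\bm\Delta_0\in\mathcal T$ with the following properties, for any sufficiently small constant $c_1>0$.
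\begin{itemize}
\item[(a)] $\|\bm\Delta_0\|\lesssim q$. If $q\le c_1$, then \eqref{basis} holds with $\|\bm\Delta-\bm\Delta_0\|\lesssim q^2$.
\item[(b)] $\|q\|_{L^4}\lesssim\sqrt\eps$.
\item[(c)] $\Ex(\re\tr\{\bm T^\He\bm\Delta_0\})^2\asymp\|\bm T\|_{\rm F}^2\,\eps/M$ for every fixed $\bm T\in\mathcal T$.
\item[(d)] For Gaussian noise and small $\eps$, we have $\|q\|_{L^8}\lesssim\sqrt\eps$ and $\Pr(q>c_1)\le4\e^{-c'M/\eps}$ for a constant $c'>0$. Moreover, $\bm K_0=\re\{\bm\Delta_0^\He\bm\Delta_0\}$ satisfies
\[
\Ex\bm K_0=\frac{2M-d}{2M}\bm K,\qquad \|\bm K_0-\bm K\|_{L^2}\lesssim\eps M^{-1/2}+\eps^{3/2}.
\]
\end{itemize}
\end{lem}
\begin{IEEEproof}
In this proof, all matrices are in real form. After scaling by $\sqrt2/\sigma$, the data is $\bm Y=\bm B\bm\Xi+\bm W$, where $\bm\Xi=\sqrt{2M}\bm S_0/\sigma$ and the entries of $\bm W$ have unit variance. Put $\bm\Theta=\bm\Xi\bm\Xi^\tp$ and $\theta=2M\rho$. The eigenvalues of $\bm\Theta$ are of order $\theta$, and $\eps=2M(\theta+N)/\theta^2$. Since $\bm G_0\succeq\bm P_0\succeq c\bm I$, those of $\bm G_0=\bm B^\tp\bm B$ are of order one. Write
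\[
\bm Y\bm Y^\tp-N\bm I=\bm B\bm\Theta\bm B^\tp+\bm D,\qquad
\bm D=\bm B\bm\Xi\bm W^\tp+\bm W\bm\Xi^\tp\bm B^\tp+\bm W\bm W^\tp-N\bm I .
\]
With $\bm P^\perp=\bm I-\bm B\bm B^+$, we define $q=\|\bm D\|/\theta$ and $\bm\Delta_0=\bm P^\perp\bm D\bm B\bm G_0^{-1}\bm\Theta^{-1}$.

(a) For $q\le c_1$, the Davis--Kahan theorem \cite{stewart} gives \eqref{basis} with $\|\bm\Delta\|\lesssim q$. The subspace is invariant, so $(\bm B\bm\Theta\bm B^\tp+\bm D)\bm Z=\bm Z\bm\Lambda$ for some $\bm\Lambda$. Multiplying by $\bm B^+$ gives $\bm\Lambda=\bm\Theta\bm G_0+\bm B^+\bm D\bm Z$. Multiplying by $\bm P^\perp$ then gives
\[
(\bm\Delta-\bm\Delta_0)\bm\Theta\bm G_0=\bm P^\perp\bm D\bm\Delta-\bm\Delta\bm B^+\bm D\bm Z=\bO(\theta q^2).
\]

(b) Each of the $2Md$ entries of $\bm W\bm\Xi^\tp$ has $L^4$ norm $\bO(\sqrt\theta)$, so $\|\bm W\bm\Xi^\tp\|_{L^4}\lesssim\sqrt{M\theta}$.

For the remaining term, let $\bm W'$ be a matrix with at most $M$ rows and independent centered entries with bounded eighth moments. Let $\bm T\in\mathbb R^{N\times k}$ be fixed. By \cite[Theorem 1.1]{ver11}, $\Ex\|\bm W'\bm T\|\lesssim\|\bm T\|(\sqrt M+\sqrt k)$. The Hoffmann-J{\o}rgensen inequality \cite[Theorem 6.20]{lt} bounds the $L^4$ norm of a sum of independent centered matrices by a constant times its $L^1$ norm plus the $L^4$ norm of the largest summand. Applied to the sum over the entries of $\bm W'$, it gives
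\begin{equation}\label{hj}
\|\bm W'\bm T\|_{L^4}\lesssim\|\bm T\|(\sqrt M+\sqrt k)+\Big(M\sum_{t=1}^N\|\bm e_t^\tp\bm T\|^4\Big)^{1/4}.
\end{equation}
We apply \eqref{hj} separately to the real and the imaginary half of $\bm W$. The choice $\bm T=\bm I$ yields $\|\bm W\|_{L^4}\lesssim\sqrt M+\sqrt N$.

In $\bm W\bm W^\tp-N\bm I$, each $2\times2$ block that belongs to a single sensor has $L^4$ norm $\bO(\sqrt N)$. These blocks together contribute $\bO(M^{1/4}\sqrt N)$. The rest is four times the average of $\bm W_{\mathcal I}\bm W_{\mathcal I^c}^\tp$ over all subsets $\mathcal I$ of the sensors, where $\bm W_{\mathcal I}$ keeps the rows of $\mathcal I$ and is zero elsewhere. The two factors are independent. Conditioning on the second and using \eqref{hj} bounds the $L^4$ norm by a constant times $\sqrt M(\sqrt M+\sqrt N)+(M^3N)^{1/4}$. Altogether,
\[
\|q\|_{L^4}\lesssim(\sqrt{M\theta}+\sqrt{MN}+M)/\theta\lesssim\sqrt\eps .
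\]

(c) We have
\[
\tr\{\bm T^\tp\bm\Delta_0\}=\tr\{(\bm T\bm\Theta^{-1}\bm\Xi)^\tp\bm W\}+\tr\{\bm S(\bm W\bm W^\tp-N\bm I)\},
\]
where $\bm S$ is the symmetric part of $\bm B\bm G_0^{-1}\bm\Theta^{-1}\bm T^\tp$. Since $\bm T^\tp\bm B=\bm0$, the latter matrix is orthogonal to its transpose. Hence, $\|\bm S\|_{\rm F}\asymp\|\bm T\|_{\rm F}/\theta$.

Split the expression into terms that involve one noise sample and terms that are bilinear in two different samples. All these terms are centered and mutually uncorrelated. By (A3), the variance of each is comparable to the sum of its squared coefficients. The total variance is thus of the order
\[
\|\bm T\bm\Theta^{-1}\bm\Xi\|_{\rm F}^2+N\|\bm S\|_{\rm F}^2\asymp\|\bm T\|_{\rm F}^2(\theta+N)/\theta^2 .
\]

(d) For an $a\times b$ standard Gaussian matrix $\bm W'$, we have $\|\bm W'\bm W'^\tp-b\bm I\|\lesssim\sqrt b(\sqrt a+t)+(\sqrt a+t)^2$ with probability at least $1-2\e^{-t^2}$ \cite[Theorem 4.6.1]{ver18}. Apply this to $\bm W$ and to $\bm W\bm\Xi^\tp\bm\Theta^{-1/2}$, with $t=\sqrt{2M}(s-1)$ and $s\ge1$. Then $q\lesssim s\sqrt\eps+s^2\eps$ with probability at least $1-4\e^{-2M(s-1)^2}$, which gives both claims on $q$.

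Next, $\bm\Delta_0=\bm P^\perp\bm W\bm V$ with $\bm V=\bm Y^\tp\bm B\bm G_0^{-1}\bm\Theta^{-1}$, and $\bm V$ is independent of $\bm P^\perp\bm W$. Given $\bm V$, the matrix $\bm K_0$ is Wishart with $2M-d$ degrees of freedom and scale
\[
\bm V^\tp\bm V=\frac{\bm K}{2M}+\bm\Theta^{-1}\bm B^+\bm D(\bm B^+)^\tp\bm\Theta^{-1}.
\]
The last term has mean zero and norm $\bO(q/\theta)=\bO(q\eps/M)$. The claims on $\bm K_0$ follow from the mean and variance of the Wishart law.
\end{IEEEproof}

The second lemma shows that the first-order error is an edge effect.
\begin{lem}\label{l:edge}
Assume (A1), and let $\bm\delta_i$ be the columns of $\bm\Delta\in\mathcal T$. Then $\|\bm L\|\lesssim\sqrt{h/M}\,\|\bm\Delta\|$ and $L_{ii}=\re\{\bm g_i^\He\bm\delta_i\}$. Moreover, $[\bm g_1,\dots,\bm g_d]\in\mathcal T$ and $\sum_i\|\bm g_i\|^2\asymp h/M$.
\end{lem}
\begin{IEEEproof}
Let $\bm b_l$ be the columns of $\bm B$, and let $\alpha=(\mu_i-\mu_l)/2$. By \eqref{shift},
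\[
[\re\{\bar{\bm B}^\He\bm F\}]_{li}=\re\big\{\j\,\bm b_l^\He\big(\e^{\j\alpha}\bm J_1^\tp\bm J_1-\e^{-\j\alpha}\bm J_2^\tp\bm J_2\big)\bm\delta_i\big\}.
\]
Replacing both $\bm J_k^\tp\bm J_k$ by $\bm I$ changes this by at most $2\sqrt{h/M}\|\bm\delta_i\|$. What remains is $-2\sin\alpha\,\re\{\bm b_l^\He\bm\delta_i\}=0$. This proves the bound on $\bm L$.

The formula for $L_{ii}$ follows from \eqref{FLH} and \eqref{v}. Again by \eqref{shift}, $\re\{\bm g_i^\He\bm b_l\}=-2\sin\alpha\,[\bm G^{-1}\bm G]_{il}=0$. So the $\bm g_i$ form an element of $\mathcal T$, and the bound on $\bm L$ gives $\|\bm g_i\|^2\lesssim h/M$.

Exactly $h$ sensors belong to the first subarray only. At each of them, the row of $[\bm g_1,\dots,\bm g_d]$ has the same norm as a row of $\bar{\bm B}\bm G^{-1}$. This norm is at least $\sqrt{d/M}/d$, so $\sum_i\|\bm g_i\|^2\ge h/(dM)$.
\end{IEEEproof}

The third lemma is a variant of Henrici's theorem \cite{henrici}. It makes a frequency separation unnecessary.
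\begin{lem}\label{l:eig}
Let $\|\bm\Gamma-\bm\Phi\|\le\eta$ and $\|\bm\Gamma'-\bm\Phi\|\le\eta$. The eigenvalues of $\bm\Gamma$ and $\bm\Gamma'$ can be paired at distances $\bO(\eta^{1-1/d}\|\bm\Gamma-\bm\Gamma'\|^{1/d})$.
\end{lem}
\begin{IEEEproof}
By the Bauer--Fike theorem and continuity, the eigenvalues $\gamma_i$ of $\bm\Gamma$ can be ordered so that $|\gamma_i-\e^{\j\mu_i}|\le2d\eta$. Let $z$ be an eigenvalue of a matrix on the segment from $\bm\Gamma$ to $\bm\Gamma'$. Then $z$ is within $\eta$ of some $\e^{\j\mu_i}$, so $t=\min_i|z-\gamma_i|\le(2d+1)\eta$.

Put $s_i=\max\{|z-\e^{\j\mu_i}|,\eta\}\le|z-\gamma_i|+2d\eta$. The matrix $\diag\{s_i\}^{-1}(z\bm I-\bm\Gamma)$ has norm at most $2$ and is within $\|\bm\Gamma-\bm\Gamma'\|/\eta$ of a singular matrix. Its determinant therefore satisfies
\[
\Big(\frac t{(4d+1)\eta}\Big)^d\le\prod_{i=1}^d\frac{|z-\gamma_i|}{s_i}\le2^{d-1}\frac{\|\bm\Gamma-\bm\Gamma'\|}\eta .
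\]
Along the whole segment, the eigenvalues thus stay in $d$ discs of the claimed radius around the $\gamma_i$. Continuity gives the pairing at the cost of a factor $2d$.
\end{IEEEproof}

\section{Proof of Theorem \ref{t:main}}\label{a:main}
Let $\tau=\sqrt{\eps h}/M$, so that the condition in \eqref{iff} reads $\eps/\tau\to0$. In this appendix, $\bm F$, $\bm L$, and $\bm H$ are evaluated at $\bm\Delta_0$. By Lemma~\ref{l:sub}(a), the expansions \eqref{first} and \eqref{second} then hold on $\{q\le c_1\}$ with the remainders $\bO(q^2)$ and $\bO(q^3)$. Lemmas~\ref{l:sub}(c) and~\ref{l:edge} give
\begin{equation}\label{Lsize}
\|\bm L\|_{L^2}\lesssim\tau,\qquad \|\tr\bm L\|_{L^2}\gtrsim\tau .
\end{equation}

\textit{Sufficiency:} On $\{q\le c_1\}$, both $\bm\Gamma^\SE$ and $\bm\Gamma^\UE$ are within $\bO(\|\bm L\|+q^2)$ of $\bm\Phi$ and within $\bO(q^2)$ of each other. By (A1), their eigenvalues stay away from the closed negative real axis, so the phase is a Lipschitz function of them. Sorting is an optimal pairing of real numbers. Hence, Lemma~\ref{l:eig} yields
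\begin{align}
\|\hat{\bm\mu}^\SE-\bm\mu\|&\lesssim\|\bm L\|+q^2,\label{e1}\\
\|\hat{\bm\mu}^\UE-\hat{\bm\mu}^\SE\|&\lesssim(\|\bm L\|+q^2)^{1-1/d}q^{2/d}.\label{e2}
\end{align}
Furthermore,
\begin{equation}\label{e3}
\sum_i(\hat\mu_i^\SE-\mu_i)=\arg\det(\bm\Phi^{-1}\bm\Gamma^\SE)=\tr\bm L+\bO(q^2).
\end{equation}
These three relations also hold on $\{q>c_1\}$, because the estimates are bounded and $\|\bm L\|\lesssim q$. We take $L^2$ norms and use \eqref{Lsize}, Lemma~\ref{l:sub}(b), and H\"older's inequality. For constants $c_2,c_3>0$, this gives
\begin{equation}\label{norms}
c_2\tau-c_3\eps\le\|\hat{\bm\mu}^\SE-\bm\mu\|_{L^2}\lesssim\tau+\eps,\qquad
\|\hat{\bm\mu}^\UE-\hat{\bm\mu}^\SE\|_{L^2}\lesssim(\tau+\eps)^{1-1/d}\eps^{1/d}.
\end{equation}
If $\eps/\tau\to0$, the first norm is of order $\tau$ and the second is $o(\tau)$. This proves sufficiency and the statement on the MSEs.

\textit{Necessity:} Suppose that $\eps/\tau$ does not tend to zero. Pass to a subsequence on which $\tau\lesssim\eps$ and $\bm\mu\to\bar{\bm\mu}\ne\bm0$. Since $\eps\to0$ and $h\ge1$, we have $M\to\infty$. From here on, constants may depend on the subsequence. By \eqref{norms}, the denominator in \eqref{iff} is $\bO(\eps^2)$. We show that the numerator is at least of this order.

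Let $\bar\omega_i=\tan(\bar\mu_i/2)$. Choose small disjoint discs around the distinct points $\e^{\j\bar\mu_i}$, and set $f(z)=\bar\omega_i\log z$ on the disc around $\e^{\j\bar\mu_i}$. For small $c_1$ and late members of the subsequence, both algorithms satisfy
\[
\bar{\bm\omega}^\tp\hat{\bm\mu}=\im\tr f(\bm\Gamma)\qquad\text{on }\{q\le c_1\}.
\]
The map $\bm\Gamma\mapsto\tr f(\bm\Gamma)$ is holomorphic in a fixed neighborhood of the limit of $\bm\Phi$. Its gradient between $\bm\Gamma^\SE$ and $\bm\Gamma^\UE$ is $\diag\{\bar\omega_i\e^{-\j\mu_i}\}+\bO(q)$. From \eqref{second} and the last claim of Theorem~\ref{t:second},
\begin{align}
\bar{\bm\omega}^\tp(\hat{\bm\mu}^\SE-\hat{\bm\mu}^\UE)&=\tfrac12\bar{\bm\omega}^\tp(\bm G^{-1}\odot\bm H)\bm\omega+\bO(q^3)\notag\\
&\ge\frac1{2d}\sum_i\omega_i^2H_{ii}-\bO\big(\|\bm\omega-\bar{\bm\omega}\|q^2+q^3\big).\label{lower}
\end{align}
This also holds on $\{q>c_1\}$, as $\|\bm H\|\lesssim q^2$.

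It remains to bound $\Ex H_{ii}$. The vector $\bm F\bm e_i$ is the image of the $i$-th column of $\bm\Delta_0$ under a real $2m\times2M$ matrix with spectral norm at most $2$ and squared Frobenius norm $4m$. After multiplication by $\bm P^\perp$, the squared Frobenius norm is still at least $4m-4d$. Applying Lemma~\ref{l:sub}(c) to each row gives $\Ex\|\bm F\bm e_i\|^2\gtrsim\eps(m-d)/M\gtrsim\eps$. On the other hand, $\Ex[\bm L^\tp\bm G\bm L]_{ii}\lesssim\tau^2\le\eps/M$. Thus, $\Ex H_{ii}\gtrsim\eps$.

The error term in \eqref{lower} has expectation $o(\eps)$. Since $\bar{\bm\omega}\neq\bm0$, the left side of \eqref{lower} has expectation $\gtrsim\eps$. By the Cauchy--Schwarz inequality, $\Ex\|\hat{\bm\mu}^\UE-\hat{\bm\mu}^\SE\|^2\gtrsim\eps^2$. \qed

\textit{Joint diagonalization:} Let $R$ be fixed, and let (A1) hold in every mode. Let $\eta_*$ be the largest distance of the matrices $\bm\Gamma^\SE$ and $\bm\Gamma^\UE$ of all modes from their noise-free values. Suppose that each algorithm reads its estimates off the diagonals after a common similarity transformation, which for $q\le c_1$ equals $\bm I+\bO(\eta_*)$ in the basis \eqref{basis}, up to column scaling and order. The estimates are then $\arg\Gamma_{ii}+\bO(\eta_*^2)$, where $\eta_*\lesssim q$. So \eqref{e1}--\eqref{e3} persist, and \eqref{lower} acquires an error $\bO(\eta_*^2)$ on $\{q\le c_1\}$. By \eqref{Lsize}, the expectation of this error is $\bO(\eps/M+\eps^2)$, which is $o(\eps)$ in the necessity part. Theorem~\ref{t:main} therefore remains valid.

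\section{Proof of Theorems \ref{t:mse} and \ref{t:steer}}\label{a:mse}
We set $\bm\Delta=\bm0$ on $\{q>c_1\}$. By Lemma~\ref{l:sub}(d), this changes the errors by $\bO(\eps/M)$ in $L^2$. From now on, $\bm L$ is evaluated at $\bm\Delta$, and $\hat{\bm K}=\re\{\bm\Delta^\He\bm\Delta\}=\bm K_0+\bO(q^3)$.

\textit{Step 1: Smoothness and the linear term.} For each algorithm, the error is a function $f(\bm P,\bm C)$. We claim that $f$ has bounded second derivatives in a neighborhood of fixed size around $(\bm P_0,\bm C_0)$, and that its part linear in $\bm\Delta$ is $L_{ii}$. For NC SE and NC UE, this follows from the frequency separation and Theorem~\ref{t:second}.

For NC SUE, let $\bm M(\mu)=\im\{\e^{-\j\mu}\bm C-\bm P\}$. By \eqref{P0}, its noise-free value is
\begin{equation}\label{M0}
\bm M_0(\mu)=2\diag\Big\{\cos\frac{\mu_l-\mu}2\Big\}\,\bm G\,\diag\Big\{\sin\frac{\mu_l-\mu}2\Big\}.
\end{equation}
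Hence, $\det\bm M_0(\mu)=\det\bm G\prod_l\sin(\mu_l-\mu)$, and $\mu_i$ is a simple root, uniformly under the assumptions. By the implicit function theorem, \eqref{steer} has a unique root in a fixed interval around $\mu_i$, and this root depends smoothly on $(\bm P,\bm C)$. It is the selected root, since both it and $\hat\mu_i^\UE$ are $\mu_i+\bO(\nu)$.

Let $\bm\Lambda_i=\diag_l\{\cos((\mu_l-\mu_i)/2)\}$. The null vectors of $\bm M_0(\mu_i)$ are $\bm e_i$ and $\bm w^\tp=\bm e_i^\tp\bm G^{-1}\bm\Lambda_i^{-1}$, and $\bm w^\tp\bm M_0'(\mu_i)\bm e_i=-1$. By \eqref{blocks},
\[
\bm M(\mu_i)\bm e_i=\im\{\e^{-\j\mu_i}\bm U_1^\He(\bm U_2-\bm U_1\bm\Phi)\bm e_i\}=\bm\Lambda_i\bm G\bm L\bm e_i+\bO(\nu^2).
\]
To first order, the root thus moves by $\bm w^\tp\bm\Lambda_i\bm G\bm L\bm e_i=L_{ii}$, as claimed.

\textit{Step 2: Rotation invariance.} Let $n=2M-d$. As (A1) forces $d\le2m$, we have $n\ge2$ and $n\asymp M$. A rotation of $\mathbb R^{2M}$ that fixes the columns of $\bm B$ preserves the law of the data, leaves $q$ and $\hat{\bm K}$ unchanged, and rotates $\bm\Delta$. We may therefore replace $\bm\Delta$ by $\bm O\bm\Delta$, where $\bm O$ is an independent Haar rotation of the $n$-dimensional noise subspace.

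An $\ell$-Lipschitz function on $SO(n)$ deviates from its mean by $\bO(\ell/\sqrt n)$ in $L^4$ \cite[Theorem 5.17]{meckes}. For fixed vectors in $\mathbb R^n$ and a real matrix with $\|\bm T\|\le1$, this gives
\[
\|\bm u^\tp\bm O\bm\delta\|_{L^4}\lesssim\frac{\|\bm u\|\|\bm\delta\|}{\sqrt n},\qquad
\Big\|\bm\delta^\tp\bm O^\tp\bm T\bm O\bm\delta'-\frac{\tr\bm T}n\bm\delta^\tp\bm\delta'\Big\|_{L^4}\lesssim\frac{\|\bm\delta\|\|\bm\delta'\|}{\sqrt n}.
\]
Both bounds are trivial for $n=2$.

For a complex $M\times M$ matrix $\bm T$, the real and imaginary parts of $\bm z^\He\bm T\bm z'$ are real bilinear forms with the traces $2\re\tr\bm T$ and $2\im\tr\bm T$. Restricting them to the noise subspace changes the traces by $\bO(\|\bm T\|)$. Since $\tr\{\bm J_k^\tp\bm J_k\}=m$ and $\tr\{\bm J_1^\tp\bm J_2\}=0$, we obtain from \eqref{PC}
\[
(\bm P,\bm C)=(\bm P_0+\kappa\hat{\bm K},\bm C_0)+\bm\xi_1+\bm\xi_2,\qquad
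\|\bm\xi_1\|_{L^4}\lesssim\sqrt{\eps/M},\quad\|\bm\xi_2\|_{L^4}\lesssim\eps/\sqrt M .
\]
Here, $\bm\xi_1$ is linear and $\bm\xi_2$ is quadratic in $\bm\Delta$. Put $\beta(\hat{\bm K})=f(\bm P_0+\kappa\hat{\bm K},\bm C_0)$, and let $f'$ be the derivative at $(\bm P_0,\bm C_0)$. Taylor's formula and Step 1 yield
\begin{equation}\label{taylor}
\hat\mu_i-\mu_i=\beta(\hat{\bm K})+L_{ii}+f'[\bm\xi_2]+\zeta,\qquad
\|\zeta\|_{L^2}\lesssim\frac{\eps^{3/2}}{\sqrt M}+\frac\eps M ,
\end{equation}
because $|\zeta|\lesssim(\|\hat{\bm K}\|+\|\bm\xi_1+\bm\xi_2\|)\|\bm\xi_1+\bm\xi_2\|$.

Given $\hat{\bm K}$, the variable $L_{ii}=\re\{\bm g_i^\He\bm\delta_i\}$ has mean zero and variance $\hat K_{ii}\|\bm g_i\|^2/n$. By Lemma~\ref{l:sub}(d), $\Ex L_{ii}^2=v_i(1+\bO(\sqrt\eps))$. Since $v_i\lesssim\eps/M$, we arrive at
\begin{equation}\label{rmse}
\sqrt{\MSE_i}=\sqrt{v_i+\Ex\beta(\hat{\bm K})^2}+\bO(\eps/\sqrt M).
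\end{equation}

\textit{Step 3: The bias.} For NC SUE, $\beta\equiv0$, since $\hat{\bm K}$ is real and \eqref{steer} involves $\bm P$ only through $\im\bm P$. Together with $\sum_iv_i\asymp\eps h/M^2$ from Lemma~\ref{l:edge}, this proves Theorem~\ref{t:steer}.

For NC SE, the relevant matrix is
\[
(\bm P_0+\kappa\hat{\bm K})^{-1}\bm C_0=\bm\Phi-\kappa\bm P_0^{-1}\hat{\bm K}\bm\Phi+\bO(\|\hat{\bm K}\|^2).
\]
Thus, $\beta(\hat{\bm K})=-\kappa\im[\bm P_0^{-1}\hat{\bm K}]_{ii}+\bO(\|\hat{\bm K}\|^2)$.

For NC UE, let $\bm\Lambda=\diag\{\cos(\mu_l/2)\}$. By \eqref{P0} and \eqref{M0}, $\re\{\bm P_0+\bm C_0\}=2\bm\Lambda\bm G\bm\Lambda$ and $\im\{\bm C_0-\bm P_0\}=2\bm\Lambda\bm G\bm\Lambda\bm\Omega$. Hence, \eqref{ups} becomes
\[
\bm\Omega-\kappa(2\bm\Lambda\bm G\bm\Lambda)^{-1}\hat{\bm K}\bm\Omega+\bO(\|\hat{\bm K}\|^2),
\]
and the derivative of $2\arctan$ at $\omega_i$ is $2\cos^2(\mu_i/2)$.

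In both cases, $\beta(\hat{\bm K})$ equals the expression in \eqref{bias} with $\hat{\bm K}$ in place of $\bm K$, up to $\bO(\|\hat{\bm K}\|^2)$. Lemma~\ref{l:sub}(d) gives $\|\beta(\hat{\bm K})-\beta_i^{\mathrm X}\|_{L^2}\lesssim\eps M^{-1/2}+\eps^{3/2}$. Inserting this into \eqref{rmse} proves Theorem~\ref{t:mse}. \qed

\section{Proof of Theorem \ref{t:single}}\label{a:single}
(a) Since $\|\bm U_1\|=\|\bm U_2\|$, the Cauchy--Schwarz inequality gives $|\hat\lambda|\le1$. The formula is \eqref{sum}. As $t$ runs from $0$ to $1$, the function $2\arg(1+t\e^{\j\hat\mu^\SE})$ moves monotonically from $0$ to $\hat\mu^\SE$.

(b) By passing to subsequences, we may assume that $M$ is bounded or that $M\to\infty$. In the first case, all terms of order $\eps^2$ are negligible, and Theorem~\ref{t:mse} applies. In the second case, $\|\zeta\|_{L^2}=o(\eps/\sqrt M)$ in \eqref{taylor}, and $\hat K/\eps\to1$ in $L^2$. Given $\hat K$, the vector $\bm\delta$ is uniform on a sphere in $\mathbb R^n$.

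For NC SE, we have $f=\arg C-\mu$ and $\beta\equiv0$. With $\bm T=\bm J_1^\tp\bm J_2$,
\[
f'[\bm\xi_2]=\phi:=\kappa^{-1}\bm\delta^\He\bm S\bm\delta,\qquad \bm S=(\e^{-\j\mu}\bm T-\e^{\j\mu}\bm T^\tp)/(2\j).
\]
The shift $\bm T$ is nilpotent, so $\tr\bm S=0$ and $\tr\bm S^2=m/2$. Restricted to the noise subspace, the real form of $\bm S$ therefore has trace $\bO(1)$ and squared Frobenius norm $m+\bO(1)$. The fourth moments of the uniform law on the sphere give
\[
\Ex[\phi\mid\hat K]=\bO(\hat K/M),\qquad
\Ex[\phi^2\mid\hat K]=\hat K^2\frac{2m+\bO(1)}{\kappa^2n(n+2)}=(1+o(1))\frac{\hat K^2}{2m}.
\]
The terms $L_{11}$ and $\phi$ are uncorrelated, since one is odd and the other is even in $\bm\delta$. This proves the first formula.

For NC UE, we have $f=2\arg(P+C)-\mu$, so
\[
\beta(\hat K)=2\arg(1+\hat K+\e^{\j\mu})-\mu=-\omega\hat K(1+\bO(\hat K)).
\]
The derivatives $f'$ of the two algorithms agree at $\mu=0$. Hence, $f'[\bm\xi_2]=\phi+\bO(|\omega|\|\bm\xi_2\|)$, and the last term is $o(\eps|\omega|)$ in $L^2$. The bias adds $(1+o(1))\eps^2\omega^2$ to the MSE. It is uncorrelated with $L_{11}$, and its cross term with $\phi$ is $\bO(\eps^2|\omega|/M)=o(\eps^2\omega^2+\eps^2/M)$. This proves the second formula.

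(c) Multiplying the sensor outputs by their conjugate steering phases in the $r$-th mode preserves the noise law and turns $\hat\lambda$ into $z=\e^{-\j\mu}\hat\lambda$. The law of $z$ is thus independent of $\mu$. By (a), with $u=\e^{-\j\mu}$,
\[
\e^{\j(\hat\mu^\UE-\mu)}=\frac{u+z}{1+z^*u}.
\]
For fixed $|z|\le1$, the average of the right side over the unit circle is $z$, by the mean value property. The integral in (c) therefore equals $\Ex(2-2\re z)$ exactly, and we may evaluate it at $\mu=0$. By \eqref{blocks} and Lemma~\ref{l:sub}(a),
\[
2-2\re z=\frac{\|\bm U_2-\bm U_1\|^2}{\|\bm U_1\|^2}=\frac{\|(\bm J_1-\bm J_2)\bm\Delta_0\|^2}{\kappa}+\bO(q^3).
\]
In real form, $\bm\Delta_0$ has the covariance matrix $\eps\bm P^\perp/(2M)$. The real form of $\bm J_1-\bm J_2$ annihilates $\bm B$ and has squared Frobenius norm $4m$. The expectation is thus $4m\eps/(2M\kappa)+\bO(\eps^{3/2})=2\eps+\bO(\eps^{3/2})$. \qed

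\begin{thebibliography}{99}
\bibitem{roy} R. Roy and T. Kailath, ``ESPRIT---Estimation of signal parameters via rotational invariance techniques,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol.~37, 1989.
\bibitem{hn95} M. Haardt and J. A. Nossek, ``Unitary ESPRIT: How to obtain increased estimation accuracy with a reduced computational burden,'' \emph{IEEE Trans. Signal Process.}, vol.~43, 1995.
\bibitem{hn98} M. Haardt and J. A. Nossek, ``Simultaneous Schur decomposition of several nonsymmetric matrices to achieve automatic pairing in multidimensional harmonic retrieval problems,'' \emph{IEEE Trans. Signal Process.}, vol.~46, 1998.
\bibitem{rao} B. D. Rao and K. V. S. Hari, ``Performance analysis of ESPRIT and TAM in determining the direction of arrival of plane waves in noise,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol.~37, 1989.
\bibitem{li93} F. Li, H. Liu, and R. J. Vaccaro, ``Performance analysis for DOA estimation algorithms: Unification, simplification, and observations,'' \emph{IEEE Trans. Aerosp. Electron. Syst.}, vol.~29, 1993.
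\bibitem{rhd} F. Roemer, M. Haardt, and G. Del Galdo, ``Analytical performance assessment of multi-dimensional matrix- and tensor-based ESPRIT-type algorithms,'' \emph{IEEE Trans. Signal Process.}, vol.~62, 2014.
\bibitem{lilu} F. Li and Y. Lu, ``Bias analysis for ESPRIT-type estimation algorithms,'' \emph{IEEE Trans. Antennas Propag.}, vol.~42, 1994.
\bibitem{srh17} J. Steinwandt, F. Roemer, and M. Haardt, ``Second-order performance analysis of Standard ESPRIT,'' in \emph{Proc. IEEE ICASSP}, 2017.
\bibitem{yang} Z. Yang, ``Nonasymptotic performance analysis of ESPRIT and spatial-smoothing ESPRIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.
\bibitem{huang} W. Huang and P. Liu, ``Stability analysis of single- and multi-snapshot ESPRIT,'' arXiv:2611.13633, 2026.
\bibitem{wang} Z. Wang, W. Yang, X. Mai, Z. Ling, Z. Liao, and R. C. Qiu, ``A large-dimensional analysis of ESPRIT DoA estimation: Inconsistency and a correction via RMT,'' arXiv:2501.02746, 2025.
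\bibitem{zoubir} A. Zoubir, P. Charg\'e, and Y. Wang, ``Non circular sources localization with ESPRIT,'' in \emph{Proc. Eur. Conf. Wireless Technology}, 2003.
\bibitem{hr04} M. Haardt and F. Roemer, ``Enhancements of Unitary ESPRIT for non-circular sources,'' in \emph{Proc. IEEE ICASSP}, 2004.
\bibitem{srhd} J. Steinwandt, F. Roemer, M. Haardt, and G. Del Galdo, ``$R$-dimensional ESPRIT-type algorithms for strictly second-order non-circular sources and their performance analysis,'' \emph{IEEE Trans. Signal Process.}, vol.~62, 2014, arXiv:1402.2936.
\bibitem{srhd17} J. Steinwandt, F. Roemer, M. Haardt, and G. Del Galdo, ``Performance analysis of multi-dimensional ESPRIT-type algorithms for arbitrary and strictly non-circular sources with spatial smoothing,'' arXiv:1610.02253, 2016.
\bibitem{cai} T. T. Cai and A. Zhang, ``Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics,'' \emph{Ann. Statist.}, vol.~46, 2018.
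\bibitem{morgan} R. B. Morgan, ``Computing interior eigenvalues of large matrices,'' \emph{Linear Algebra Appl.}, vol.~154--156, 1991.
\bibitem{lank} G. W. Lank, I. S. Reed, and G. E. Pollon, ``A semicoherent detection and Doppler estimation statistic,'' \emph{IEEE Trans. Aerosp. Electron. Syst.}, vol.~9, 1973.
\bibitem{stewart} G. W. Stewart and J.-G. Sun, \emph{Matrix Perturbation Theory}. Academic Press, 1990.
\bibitem{ver11} R. Vershynin, ``Spectral norm of products of random and deterministic matrices,'' \emph{Probab. Theory Relat. Fields}, vol.~150, 2011.
\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{ver18} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.
\bibitem{henrici} P. Henrici, ``Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices,'' \emph{Numer. Math.}, vol.~4, 1962.
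\bibitem{meckes} E. S. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge Univ. Press, 2019.
\end{thebibliography}
\end{document}
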